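\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Unavoidable Parallel Minors: A Short Proof]{Unavoidable Parallel Minors of 4-Connected Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\it parallel minor} of a graph is the simple graph left after some of its edges are contracted.
Chun, Ding, Oporowski, and Vertigan found seven families of graphs, one of which supplies a large parallel minor of any large internally $4$-connected graph.
We give a short proof of their theorem.
Like theirs, it starts from the list of unavoidable ordinary minors.
It then needs only one lemma, proved by one application of Ramsey's theorem, and it does not pass through the $1$-, $2$-, and $3$-connected cases.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

This paper gives a short proof of the theorem of Chun, Ding, Oporowski, and Vertigan~\cite{cdov} on parallel minors of large internally $4$-connected graphs.
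All graphs are finite and simple.
As in~\cite{oot}, a $3$-connected graph is {\it internally $4$-connected} if its vertex set has no partition $(A,S,B)$ with $|S|=3$, with $|A|,|B|\ge 2$, and with no edge between $A$ and $B$.
The definition in~\cite{cdov} agrees with this one for graphs on at least seven vertices.

We first fix some terminology, following~\cite{diestel} otherwise.
Two disjoint vertex sets are {\it adjacent} if some edge joins them.
To {\it contract} a connected vertex set is to replace it by one vertex, joined to every neighbor of the set.
A {\it parallel minor} of $G$ is the result of a sequence of contractions.
We borrow from~\cite{cdov} the notation $\Phi(G,N)$ for the set of parallel minors of $G$ that contain a spanning copy of $N$.
If $G$ is connected and has $N$ as a minor, then $\Phi(G,N)$ is nonempty: enlarge the branch sets of $N$, one neighboring vertex at a time, until they cover $G$, and then contract them.
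In particular, a connected graph with a $K_k$ minor has $K_k$ as a parallel minor.

The proof quotes two results.
The first is Ramsey's theorem~\cite{ramsey}.

\begin{theorem}
\label{ramsey}
For all positive integers $s$, $c$, and $t$, there is an integer $R(s,c,t)\ge t$ with the following property.
Whenever the $s$-element subsets of a set of size at least $R(s,c,t)$ are colored with $c$ colors, some $t$-element subset has all its $s$-element subsets of one color.
\end{theorem}

The second is due to Oporowski, Oxley, and Thomas~\cite{oot}, and it is also the starting point of~\cite{cdov}.
The graphs named in the next two statements are defined in Section~\ref{graphs}.

\begin{theorem}
\label{oot}
For each integer $n\ge4$, there is an integer $f_{\ref{oot}}(n)$ such that every internally $4$-connected graph on at least $f_{\ref{oot}}(n)$ vertices has, as a minor, $K_{4,n}$, the double wheel $D_n$, or a circular or M\"obius ladder with $n$ rungs.
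\end{theorem}

Theorem~\ref{oot} provides a minor $N$, but it says nothing about the additional edges in a member of $\Phi(G,N)$.
These edges may not be deleted, and the task is to control them by contraction alone.
The result to be proved is the following~\cite[Theorem~1.7]{cdov}.

\begin{theorem}
\label{main}
For each integer $k\ge5$, there is an integer $f_{\ref{main}}(k)$ such that every internally $4$-connected graph on at least $f_{\ref{main}}(k)$ vertices has one of $K'_{4,k}$, $D_k$, $D'_k$, $TF_k$, $M_k$, $Z_k$, and $K_k$ as a parallel minor.
\end{theorem}

The only earlier proof that we know is the one in~\cite{cdov}.
It establishes provisional results for connected and $2$-connected graphs, and then the $1$-, $2$-, $3$-, and internally $4$-connected theorems in turn.
Along the way it invokes the $3$-connected analogue of Theorem~\ref{oot} three times.
Its main tool~\cite[Lemma~4.2]{cdov} contracts edges of a Hamilton cycle to reach either a chordless cycle or a vertex of high degree, and is proved by an iteration on weighted quintuples called $H$-sets.

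Our Lemma~\ref{arcs} replaces the vertex of high degree by an exact fan, and its proof needs no iteration.
Because neither outcome has unknown edges, the lemma settles the double wheel case at once.
Together with a direct treatment of $K_{4,n}$, this removes the entire passage through lower connectivities.
We also work with cubic ladders instead of zigzag ladders, and treat the circular case and the M\"obius case, which is only outlined in~\cite{cdov}, by one argument.

Several ideas are inherited.
Case~1 of our proof adapts the treatment of $K_{1,r}$ and $K_{2,r}$ in~\cite{cdov}.
The plan of Case~3, which is to collapse the rungs and then either find a double wheel or contract alternate rail edges, is also from~\cite{cdov}.
Ramsey's theorem for $4$-element sets was applied to graphs with a Hamilton path by Galvin, Rival, and Sands~\cite{grs}, in order to find induced paths; see also~\cite{cgs}.
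Contracting arcs of a cycle is akin to taking interval minors of an ordered graph, as studied in~\cite{bctt}.

\section{The Families of Graphs}
\label{graphs}

Let $P_k$ and $C_k$ be the path and the cycle on $k$ vertices.
Write $G\vee H$ for the disjoint union of $G$ and $H$ together with all edges between them.
The {\it fan}, {\it double fan}, and {\it triple fan} are
\[
F_k=K_1\vee P_k,\qquad DF_k=K_2\vee P_k,\qquad TF_k=K_3\vee P_k.
\]
The {\it wheel}, {\it double wheel}, and {\it double wheel with axle} are
\[
W_k=K_1\vee C_k,\qquad D_k=\overline{K_2}\vee C_k,\qquad D'_k=K_2\vee C_k.
\]
We also have $K_{c,k}=\overline{K_c}\vee\overline{K_k}$ and $K'_{c,k}=K_c\vee\overline{K_k}$.
In all these graphs, the vertices of the first term are called {\it hubs}.

A {\it ladder} with $n$ rungs consists of disjoint paths $u_1\dots u_n$ and $v_1\dots v_n$, the {\it rungs} $u_iv_i$, and two more edges.
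These are $u_nu_1$ and $v_nv_1$ in the {\it circular} ladder, and $u_nv_1$ and $v_nu_1$ in the {\it M\"obius} ladder.
The rungs are ordered cyclically, and all other edges are {\it rail edges}.

Finally, $C_\ell^2$ has vertices $w_i$ and edges $w_iw_{i+1}$ and $w_iw_{i+2}$, with indices modulo~$\ell$.
The {\it zigzag ladder} is $Z_k=C_{2k}^2$, and the {\it M\"obius zigzag ladder} is $M_k=C_{2k+1}^2$.
The edges $w_iw_{i+1}$ form the zigzag.

\section{Parallel Minors of Hamiltonian Graphs}
\label{hamiltonian}

An {\it arc} of a cycle is a nonempty set of consecutive vertices.
If we cut a Hamilton cycle into four arcs and contract them, we get a $4$-cycle with at most two diagonals.
The lemma follows by recording which diagonals appear.

\begin{lemma}
\label{arcs}
Let $m\ge3$, and put $f_{\ref{arcs}}(m)=R(4,4,m+1)$.
Suppose that $H$ has no $K_m$ minor and has a Hamilton cycle $C$ of length at least $f_{\ref{arcs}}(m)$.
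Then $C$ can be partitioned into $m+1$ arcs whose contraction turns $H$ into $C_{m+1}$ or $F_m$.
\end{lemma}

\begin{proof}
Number the vertices $1,2,\dots$ along $C$, and write $[a,b)=\{a,\dots,b-1\}$.
Color each set of four vertices $a<b<c<d$ by the answers to two questions.
\begin{enumerate}
\item Is $[a,b)$ adjacent to $[c,d)$?
\item Is $[b,c)$ adjacent to $V(H)\setminus[a,d)$?
\end{enumerate}
By Theorem~\ref{ramsey}, there are vertices $x_0<x_1<\dots<x_m$, any four of which give the same answers.
Put $J_i=[x_{i-1},x_i)$ for $1\le i\le m$, and $J_0=V(H)\setminus[x_0,x_m)$.
Contracting these arcs gives the cycle $J_0J_1\dots J_mJ_0$, possibly with chords.

A chord $J_iJ_j$, where $1\le i$ and $i+2\le j\le m$, is present exactly when the answer to (1) is yes for $x_{i-1}<x_i<x_{j-1}<x_j$.
So all such chords are present or none is.
As $H$ has no $K_m$ minor, none is.

A chord $J_0J_i$, where $2\le i\le m-1$, is present exactly when the answer to (2) is yes for $x_0<x_{i-1}<x_i<x_m$.
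So either all of these are present, and we have $F_m$, or none is, and we have $C_{m+1}$.
\end{proof}

\section{Parallel Minors of Internally 4-Connected Graphs}
\label{4proof}

We now take the outcomes of Theorem~\ref{oot} one at a time.

\begin{proof}[Proof of Theorem~\ref{main}]
Let
\[
q=\max\{R(2,2,k)+4,\ f_{\ref{arcs}}(k+1)\},\qquad m=4q+2,\qquad n=f_{\ref{arcs}}(m),
\]
and put $f_{\ref{main}}(k)=f_{\ref{oot}}(n)$.
Consider an internally $4$-connected graph $G$ with at least this many vertices.
We may assume that $G$ has no $K_k$ minor, since otherwise $K_k$ is a parallel minor of $G$.
As $n\ge q$, Theorem~\ref{oot} leaves three cases.

\medskip
\noindent{\bf Case 1.} {\it $G$ has a $K_{4,q}$ minor.}

Take $H\in\Phi(G,K_{4,q})$.
The $q$ vertices other than the hubs contain no clique of size $k$, so by Theorem~\ref{ramsey} they contain an independent set $X$ of size $k$.
Split the remaining $q-k\ge4$ of them into four nonempty sets, add a different hub to each set, and contract these four connected sets.
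The four new vertices are adjacent to one another and to every vertex of $X$.
The result is $K'_{4,k}$.

\medskip
\noindent{\bf Case 2.} {\it $G$ has a $D_q$ minor.}

Take $H\in\Phi(G,D_q)$, with hubs $a$ and $b$.
By Lemma~\ref{arcs}, we can contract the Hamiltonian graph $H-\{a,b\}$ to $C_{k+2}$ or $F_{k+1}$.
Each of $a$ and $b$ remains adjacent to every vertex of this cycle or fan.
If we have the cycle, shorten it to $C_k$ by two contractions, obtaining $D_k$ or $D'_k$.
If we have the fan, contract the edge from $a$ to one end of its path $P_{k+1}$.
Now $a$, $b$, and the hub of the fan form a triangle, and the result is $TF_k$.

\medskip
\noindent{\bf Case 3.} {\it $G$ has no $D_q$ minor, but has a ladder $L$ with $n$ rungs as a minor.}

Take $H\in\Phi(G,L)$.
A {\it segment} is the vertex set of one or more consecutive rungs of $L$, but not of all the rungs.
With its rail edges, a segment forms two disjoint paths, which we call its {\it sides}.
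Contracting all the rungs in $H$ gives a Hamiltonian graph on $n$ vertices, in which arcs correspond to segments.
By Lemma~\ref{arcs}, therefore, $V(H)$ has a partition into segments $J_0,J_1,\dots,J_m$, in cyclic order, such that either $J_0$ is adjacent in $H$ to all the others, or only consecutive segments are adjacent in $H$.

Suppose that the first alternative holds.
Then $J_0$ has at least $m-2=4q$ neighbors in the segment $S=J_2\cup\dots\cup J_{m-1}$.
Hence some side $A$ of $J_0$ has at least $q$ neighbors on some side $B$ of $S$.
Let $A'$ and $B'$ be the other sides of $J_0$ and $S$.
Contract each of $J_1$, $J_m$, $A$, and $B'$.
The paths $A'$ and $B$ form a cycle with the vertices $J_1$ and $J_m$.
The rungs join $B'$ to every vertex of $B$, so the vertices $A$ and $B'$ have at least $q$ common neighbors on this cycle.
This gives a $D_q$ minor, a contradiction.

Thus only consecutive segments are adjacent, and this stays true when consecutive segments are merged.
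Merge until $\ell$ segments remain, where $\ell=2k$ if $L$ is circular and $\ell=2k+1$ if $L$ is M\"obius.
Now contract each side of each segment.
The resulting graph is spanned by a ladder of the same type as $L$ with $\ell$ rungs, and each of its other edges joins two consecutive rungs.

Name the ends of the $i$th rung $a_i$ and $b_i$, alternating the letters along the rails, so that the rail edges are $a_ib_{i+1}$ and $b_ia_{i+1}$.
By the choice of the parity of $\ell$, this description holds for all $i$ modulo $\ell$.
The only possible edges outside the ladder are then $a_ia_{i+1}$ and $b_ib_{i+1}$.
Contract each edge $a_ib_{i+1}$ to a vertex $w_i$.
The remaining ladder edges $a_ib_i$ and $b_ia_{i+1}$ become $w_{i-1}w_i$ and $w_{i-1}w_{i+1}$.
The possible edges $a_ia_{i+1}$ and $b_ib_{i+1}$ become $w_iw_{i+1}$ and $w_{i-1}w_i$, which are already present.
The result is exactly $C_\ell^2$, which is $Z_k$ or $M_k$.
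\end{proof}

\section{Further Applications: $1$-, $2$-, and $3$-Connected Graphs}
\label{conclusion}

The other three theorems of~\cite{cdov} were not needed above, but they too now have short proofs.

\begin{theorem}
\label{lower}
Let $k\ge3$ and $c\in\{1,2,3\}$.
Every sufficiently large $c$-connected graph has, as a parallel minor, $K_k$, $K'_{c,k}$, or one of the following: $P_k$ or $C_k$ if $c=1$; $C_k$ or $F_k$ if $c=2$; and $W_k$ or $DF_k$ if $c=3$.
\end{theorem}

\begin{proof}
Define $q$ as in Section~\ref{4proof}, and let $G$ be a large $c$-connected graph.
Again we may assume that $G$ has no $K_k$ minor.
If $G$ has a $K_{c,q}$ minor, then the argument of Case~1, with $c$ hubs, gives $K'_{c,k}$.
So suppose that it has none.

If $c=2$, then $G$ has a $C_q$ minor, since every large $2$-connected graph has $K_{2,q}$ or $C_q$ as a minor~\cite[Section~9.4]{diestel}.
If $c=3$, then $G$ has a $W_q$ minor, since every large $3$-connected graph has $K_{3,q}$ or $W_q$ as a minor~\cite{oot}.
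Apply Lemma~\ref{arcs} as in Case~2, with no hub or with one hub.
We obtain $C_{k+2}$ or $F_{k+1}$ when $c=2$, and $W_{k+2}$ or $DF_{k+1}$ when $c=3$.
Contracting edges of the cycle or path lowers the index to $k$.

If $c=1$, then every connected vertex set has fewer than $q$ neighbors.
In particular, all degrees are less than $q$, so the large graph $G$ has large diameter and contains a long induced path $P$.
Fewer than $q^2$ vertices of $P$ have a neighbor outside $P$.
Hence $P$ has $k$ consecutive internal vertices of degree two in $G$.
The rest of $G$ has one or two components.
Contracting each of them gives $C_{k+1}$ or $P_{k+2}$, and these contract to $C_k$ and $P_k$.
\end{proof}

\end{document}
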